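\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wa}{W_{\bf a}}
\newcommand{\Wb}{W_{\bf b}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title{Mirror symmetry and coupling of weight systems\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
W.~Ebeling showed, case by case, that the mirror symmetric families in Reid's list of K3
hypersurfaces have strongly coupled weight systems. We prove a sharper statement and its converse in
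every dimension at least three. Two weight systems carry quasismooth Calabi-Yau hypersurfaces with
dual Newton polytopes if and only if they are coupled by the exponent matrix of a sum of chain and
loop polynomials. There is a corresponding result for quotients by diagonal groups. Thus
Berglund-H\"ubsch transposition accounts for all Batyrev mirror pairs of such hypersurfaces. We
deduce a duality of Saito type between the monodromy zeta functions of the two cones. The
characterization fails in dimension two, and it fails if only the Hodge numbers are assumed to be
mirror symmetric.
\end{abstract}

\section*{Introduction}
There are two classical ways to find a mirror partner of a Calabi-Yau hypersurface in a weighted
projective space. P.~Berglund and T.~H\"ubsch \cite{BH} start from an equation which is a sum of
chain and loop polynomials and transpose its matrix of exponents. V.~V.~Batyrev \cite{Ba} passes from
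the Newton polytope to its polar dual. The first construction needs a very special equation, and the
result is again a quasismooth weighted hypersurface or a quotient of one. The second applies much
more widely, but the result is in general only a hypersurface in a toric variety.

M.~Kobayashi \cite{Ko} connected polar duality with weighted magic squares. These are matrices whose
rows are monomials for one weight system and whose columns are monomials for another. W.~Ebeling
\cite{Eb} called two weight systems coupled if they admit such a square with a prescribed
determinant, and strongly coupled if, in addition, the square has enough zeros. He proved that mirror
symmetric families among Reid's 95 families of K3 surfaces have strongly coupled weight systems. The
proof is a table with one square for each pair. He also computed the monodromy zeta functions of a
square and of its transpose. M.~Mase \cite{M1,M2} studied polytope duality and lattice duality for
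the pairs in these tables.

In higher dimensions it is known that transposition is a special case of toric duality. This was
shown for threefolds by P.~Candelas, X.~de la Ossa, and S.~Katz \cite{COK}, and in general form by
L.~Borisov \cite{Bo} and by M.~Artebani, P.~Comparin, and R.~Guilbot \cite{ACG}; see also \cite{BS}.
It is remarked in \cite{COK} that those of the 7555 quasismooth weighted threefolds for which no
mirror was known are not of Berglund-H\"ubsch type. We know of no result in the direction of
Ebeling's theorem, from mirror symmetry to the shape of the matrix, in dimension greater than two.

Here we prove such a result in all these dimensions. We call two weight systems a mirror pair if they
carry quasismooth Calabi-Yau hypersurfaces whose Newton polytopes are dual, in the sense of Batyrev
or in the wider sense of A.~Mavlyutov \cite{Mav}. The equations may have any number of monomials. Our
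main result (Theorem~\ref{ThmMain}) is that {\em in dimension at least three, two weight systems form
a mirror pair if and only if they are coupled by the exponent matrix of a sum of chain and loop
polynomials}. Such a matrix has at most two non-zero entries in each row and column, so the coupling
is strong. The analogous statement holds for quotients by diagonal groups (Theorem~\ref{ThmGroups}).
In particular, a weight system which admits no sum of chains and loops has no quasismooth partner,
even among quotients.

It is easy to obtain some weighted magic square from a mirror pair, and we do so in Section~1. The
work lies in Section~2, where we show that the polynomial defined by this square has an isolated
singularity (Theorem~\ref{ThmSquare}). The argument also covers all weight systems whose degree
exceeds the sum of the weights.

In Section~3 we draw the conclusions for Calabi-Yau hypersurfaces and show by examples where they
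stop. Ebeling's definition of coupling builds in a Fermat summand, and with this requirement his
theorem is false for the quintic threefold. We therefore treat all variables alike. For K3 surfaces
our characterization holds for the Newton polytopes of the complete linear systems, but not for
smaller ones. Our theorem does not replace Ebeling's tables, where mirror symmetry is defined by
Picard lattices. Finally, threefolds with mirror symmetric Hodge numbers need not have coupled weight
systems. Section~4 contains the application to Saito's duality.

\section{Coupling and mirror pairs}
Throughout, $n\geq 3$. A {\em weight system} $\Wa=(a_1,\ldots,a_n;h)$ consists of positive integers
with $\gcd(a_1,\ldots,a_n)=1$. We call it a {\em Calabi-Yau weight system} if $\sum a_i=h$. Let
$\Wb=(b_1,\ldots,b_n;k)$ be a second weight system and put
$$p=(a_1/h,\ldots,a_n/h)^t,\qquad q=(b_1/k,\ldots,b_n/k).$$
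We identify a monomial $x^\alpha$ with the row vector $\alpha$ and a monomial $y^\beta$ with the
column vector $\beta$. Their {\em degrees} are $\alpha p$ and $q\beta$. A polynomial has degree 1 if
all its monomials do. It is {\em quasismooth} if it has no critical point outside the origin. We
write $\one$ for the row or column vector with all entries equal to 1.

\begin{definition}
A {\em weighted magic square} of weight $(\Wa,\Wb)$ is an $n\times n$ matrix $C=(c_{ij})$ of
non-negative integers with $Cp=\one$, $qC=\one$, and $\det C\neq0$.

It is a {\em Berglund-H\"ubsch square} if, after a permutation of the rows, all $c_{ii}\geq2$, all
other entries are 0 or 1, and each row and each column contains at most one entry 1.
\end{definition}

The rows $C_i$ of a weighted magic square are monomials of degree 1 in $x$, and the columns $C^j$ are
monomials of degree 1 in $y$. We denote the sum of the former monomials by $f_C$ and the sum of the
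latter by $g_C$. Note that $\sum p_j=qCp=\sum q_i$. For a Berglund-H\"ubsch square, $f_C$ and $g_C$
are sums of chains and loops
$$x_1^{m_1}x_2+\cdots+x_{r-1}^{m_{r-1}}x_r+x_r^{m_r},\qquad
x_1^{m_1}x_2+\cdots+x_{r-1}^{m_{r-1}}x_r+x_r^{m_r}x_1$$
in disjoint sets of variables, with all $m_i\geq2$. Hence they are quasismooth \cite{KS}.

\begin{definition}
Two Calabi-Yau weight systems are {\em coupled} by a weighted magic square $C$ of weight $(\Wa,\Wb)$
if $|\det C|=hk$. They are {\em strongly coupled} if, moreover, every row and every column of $C$ has
at least two zeros.
\end{definition}

\begin{remark}\label{RemEb}
In \cite{Eb} weights $a_0\,|\,h$ and $b_0\,|\,k$ are set aside, and coupling is defined by a square
$C'$ for the other weights with $|\det C'|=hb_0=ka_0$. This says exactly that the block matrix
$C=(h/a_0)\oplus C'$ couples the weight systems in our sense. The notions of strong coupling
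correspond in the same way. So Ebeling's definition is the case in which $C$ splits off a
$1\times1$ block.
\end{remark}

Let $\Wa$ be a Calabi-Yau weight system. Let $J_{\bf a}$ be the cyclic group of order $h$ generated by
the diagonal matrix $\exp(2\pi\sqrt{-1}\,p)$. A finite diagonal group $G$ is {\em admissible} if
$J_{\bf a}\subset G\subset{\rm SL}_n(\CC)$. Let $\Lambda_G\subset\ZZ^n$ be the lattice of
$G$-invariant Laurent monomials and $M_G$ its part of degree 0. Then $\Lambda_G=M_G\oplus\ZZ\one$, and
$M_G$ is the character lattice of the torus of $\PP({\bf a})/G$. The {\em Newton polytope}
$\Delta_f\subset M_G\otimes\RR$ of a $G$-invariant polynomial $f$ of degree 1 is the convex hull of
the points $\alpha-\one$, where $\alpha$ runs through the monomials of $f$. For a polytope $\Delta$
let $\Delta^\ast$ be the set of linear forms which are $\geq-1$ on $\Delta$, and let $[\Delta^\ast]$
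be the convex hull of the lattice points of $\Delta^\ast$.

\begin{definition}
Let $\Wa$, $\Wb$ be Calabi-Yau weight systems with admissible groups $G$, $H$. Then $(\Wa,G)$ and
$(\Wb,H)$ form a {\em mirror pair} if there are quasismooth invariant polynomials $f(x)$, $g(y)$ of
degree 1 and a perfect pairing $M_G\times M_H\to\ZZ$ such that
$$\Delta_g=[\Delta_f^\ast],\qquad \Delta_f=[\Delta_g^\ast].$$
If $G=J_{\bf a}$ and $H=J_{\bf b}$, we say that $\Wa$ and $\Wb$ form a mirror pair.
\end{definition}

The hypersurfaces have dimension $n-2$. Batyrev's pairs of reflexive polytopes satisfy the condition
on $\Delta_f$ and $\Delta_g$. For $n\leq5$ there are no others (see \cite{Sk} and
\cite[Section~2]{BS}).

For a weighted magic square $C$ we put
$$\pa{\alpha}{\beta}:=\alpha C^{-1}\beta .$$
Then $\pa{C_i}{\beta}=\beta_i$, $\pa{\alpha}{C^j}=\alpha_j$, $\pa{\alpha}{\one}=\alpha p$, and
$\pa{\one}{\beta}=q\beta$. If $f_C$ is $G$-invariant, the {\em dual group} \cite{BHe,Kr} is
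$$G^T:=\{\exp(2\pi\sqrt{-1}\,\alpha C^{-1})\mid\alpha\in\Lambda_G\}\cong\Lambda_G/\ZZ^nC.$$
The next two propositions adapt arguments of \cite{Ko,COK,Bo,ACG} to our setting.

\begin{proposition}\label{Prop1}
Let $(\Wa,G)$ and $(\Wb,H)$ form a mirror pair, given by $f$ and $g$. Then there is a weighted magic
square $C$ of weight $(\Wa,\Wb)$ such that $f_C$ is $G$-invariant, $H=G^T$, and $\pa{\alpha}{\beta}$
is a non-negative integer for all monomials $\alpha$ of $f$ and $\beta$ of $g$.
\end{proposition}

\begin{proof}
Extend the given pairing to a perfect pairing $\Lambda_G\times\Lambda_H\to\ZZ$ by
$(m+r\one,m'+r'\one)=(m,m')+rr'$. An element of degree 1 of $\Lambda_G$ lies in $\one+\Delta_f$ if
and only if it is non-negative on the monomials of $g$, and vice versa.

The linear form $\beta\mapsto\beta_i$ is represented by an element $C_i\in\Lambda_G$. It has degree
$(C_i,\one)=1$ and is non-negative on all monomials. So it lies in $\one+\Delta_f$ and has
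non-negative entries. Likewise $\alpha\mapsto\alpha_j$ is represented by a monomial
$C^j\in\Lambda_H$ of degree 1. The matrix $C$ with entries $(C_i,C^j)$ has the rows $C_i$, which are
linearly independent, and the columns $C^j$. Hence it is a weighted magic square. If
$\alpha=\lambda C$, then $(\alpha,\beta)=\lambda\beta=\pa{\alpha}{\beta}$. Since the pairing is
perfect, $\Lambda_H=\Lambda_{G^T}$ and so $H=G^T$.
\end{proof}

\begin{proposition}\label{Prop2}
Let $C$ be a Berglund-H\"ubsch square for the Calabi-Yau weight systems $\Wa$, $\Wb$, and let $G$ be
an admissible group leaving $f_C$ invariant. Then $(\Wa,G)$ and $(\Wb,G^T)$ form a mirror pair. One
can take for $f$ a general $G$-invariant polynomial of degree $1$.
\end{proposition}

\begin{proof}
Since $\Lambda_G$ contains the rows of $C$, its dual lattice with respect to $\pa{\ }{\ }$ lies in
$\ZZ^n$ and equals $\Lambda_{G^T}$. Both lattices contain $\one$, and $\pa{\one}{\one}=1$. Hence $G^T$
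is admissible and $M_G\times M_{G^T}\to\ZZ$ is perfect.

Let $A$ be the set of all $G$-invariant monomials of degree 1. Let $B$ be the set of elements of
degree 1 of $\Lambda_{G^T}$ which are non-negative on $A$. As $A$ contains the rows, $B$ consists of
monomials. As $B$ contains the columns, each element of degree 1 of $\Lambda_G$ which is non-negative
on $B$ lies in $A$. So general polynomials with the sets of monomials $A$ and $B$ have dual Newton
polytopes. They are quasismooth because $f_C$ and $g_C$ are.
\end{proof}

\section{Weighted magic squares and isolated singularities}
This section is devoted to the proof of the following theorem.

\begin{theorem}\label{ThmSquare}
Let $C$ be a weighted magic square of weight $(\Wa,\Wb)$. Assume that $\sum a_i<h$, or that
$\sum a_i=h$ and $n\neq4$. Suppose that there are quasismooth polynomials $f(x)$ and $g(y)$ of degree
$1$ such that $\pa{\alpha}{\beta}$ is a non-negative integer for all monomials $\alpha$ of $f$ and
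$\beta$ of $g$. Then $C$ is a Berglund-H\"ubsch square.
\end{theorem}

If $\sum p_j<1$, write $1-\sum p_j=r/N$ with integers $N>r\geq2$. Add the $N$-th powers of $r$ new
variables to $f$ and to $g$, and add $r$ blocks $(N)$ to $C$. This preserves the hypotheses, and the
conclusion for the larger matrix implies the one for $C$. So we assume from now on that
$$\textstyle\sum p_j=\sum q_i=1.$$

Enlarge the sets of monomials of $f$ and $g$ to a maximal pair $(A,B)$ of sets of monomials of degree
1 with $\pa{A}{B}\subset\ZZ_{\geq0}$. Then $A$ contains the rows of $C$ and $B$ contains the columns.
Every statement below has a {\em transposed} version, in which $x,p,A$ and rows are exchanged with
$y,q,B$ and columns.

For a set $Q$ of indices, $x_Q$ denotes $\prod_{j\in Q}x_j$, and $x_Q^\ast$ denotes some monomial in
these variables. We use quasismoothness only through the following well-known property (cf.\
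\cite{KS}).
\begin{itemize}
\item[(Q)] For $Q\neq\emptyset$, either $A$ contains a monomial $x_Q^\ast$, or it contains monomials
$x_Q^\ast x_l$ for at least $|Q|$ different $l\notin Q$.
\end{itemize}
Indeed, otherwise fewer than $|Q|$ partial derivatives of $f$ would be non-zero on $\CC^Q$, and the
critical set would have positive dimension.

By (Q), for each $j$ the set $A$ contains a monomial $x_j^m$ or $x_j^mx_l$ with $l\neq j$. Following
\cite{KS} we call it a {\em pointer} for $j$. Since $p_j+p_l<1$, we have $m\geq2$, so all
$p_j\leq\frac12$. We call $j$ {\em good} if some row of $C$ is a pointer for $j$, and {\em bad}
otherwise. If all indices are good for $C$ and for $C^t$, then $C$ is a Berglund-H\"ubsch square. By
symmetry it suffices to show that there is no bad index.

\begin{lemma}\label{LemSmall}
Let $j$ be bad. Then $\beta=\sum_{u\neq j}C^u-2\cdot\one$ is a monomial of degree $n-3$, and
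$\pa{\alpha}{\beta}<0$ for every pointer $\alpha$ for $j$. In particular $n\neq3$.
\end{lemma}

\begin{proof}
No row is a pointer for $j$, so $\sum_{u\neq j}c_{iu}\geq2$ for all $i$. Moreover $q\beta=(n-1)-2$
and $\pa{\alpha}{\beta}=\sum_{u\neq j}\alpha_u-2<0$. For $n=3$ we would have $\beta=0$.
\end{proof}

For the rest of the section let $n\geq5$. We first describe the elements of $A$ outside the simplex
spanned by the rows. From this we obtain a diagonal of $C$ and show that it dominates both rows and
columns. Then only one configuration around a bad index remains, and it is excluded at the end.

\begin{lemma}\label{LemTop}
Let $\alpha\in A$ and suppose that $\lambda=\alpha C^{-1}$ has a negative entry. Put
$\tau=\max_i(-\lambda_i/q_i)>0$, $\mu=\lambda+\tau q\geq0$, and
$$Z=\{i\mid\mu_i=0\},\qquad L=\{r\notin Z\mid B\mbox{ contains a monomial }y_Z^\ast y_r\}.$$
Then
\begin{equation}\label{EqMu}
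\mu C=\alpha+\tau\one,\qquad \textstyle\sum\mu_i=1+\tau .
\end{equation}
Moreover $1\leq|Z|\leq|L|$, at least three entries of $\mu$ are positive, and $\mu_r=\tau$ for all
$r\in L$.
\end{lemma}

\begin{proof}
The equations follow from $qC=\one$ and $\sum\lambda_i=\alpha p=1$. For $\beta\in B$ we have
$\mu\beta-\tau=\pa{\alpha}{\beta}\in\ZZ_{\geq0}$. So $B$ contains no monomial $y_Z^\ast$, and (Q) gives
$|Z|\leq|L|\leq n-|Z|$. Hence $\mu$ has at least $n/2>2$ positive entries. For $r\in L$, the number
$\mu_r-\tau$ is a non-negative integer, and it is smaller than 1 by (\ref{EqMu}).
\end{proof}

We note three consequences. If $r\in L$, then $\mu_i<1$ for all $i\neq r$. If $|L|\geq2$, then
$\tau<1$. Finally,
\begin{equation}\label{EqNot}
C_i+C_r-\one\notin A\qquad(i\neq r),
\end{equation}
since for this vector $\tau=1$ and $\mu$ has only two positive entries.

Let $j$ be bad and let $\alpha=x_j^mx_l$ be a pointer for $j$. We include pure powers by omitting
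$x_l$ and setting $e=0$ below. If $\lambda\geq0$, then $\alpha$ is a convex combination of rows which
involve only $x_j$ and $x_l$. One of them has $x_l$-exponent at most 1 and is a pointer for $j$. This
is excluded, so Lemma~\ref{LemTop} applies. Let $r\in L$. Reading (\ref{EqMu}) column by column gives:
\begin{itemize}
\item[(P1)] $C_r=x_j^cx_l^ex_S$ with $j,l\notin S$, and $C^s=y_Z^\ast y_r$ for each $s\in S$. If
$|Z|=1$, there is at most one such monomial of degree 1, so $|S|\leq1$.
\item[(P2)] $\tau(e-1)\leq1$.
\item[(P3)] $\sum_{i\neq r}\mu_i=1$ and $\sum_{i\neq r}\mu_ic_{ij}=m-\tau(c-1)$.
\end{itemize}

\begin{lemma}\label{LemDiag}
The rows of $C$ can be ordered so that $c_{ii}\geq2$ for all $i$.
\end{lemma}

\begin{proof}
The only squarefree monomial of degree 1 is $\one=\sum q_iC_i$, and it is not a row. So each row has
an entry $\geq2$. Call $C_i$ {\em private} for $j$ if $c_{ij}$ is its only entry $\geq2$, and {\em
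heavy} for $j$ if $c_{ij}p_j>\frac12$. In both cases $c_{ij}\geq2$, and a row is private or heavy for
at most one index. Let $V$ be the set of indices which have neither a private nor a heavy row.

Let $j\in V$. Then $j$ is bad. Fix a pointer for $j$ and $r\in L$. By (P3),
\begin{equation}\label{EqLight}
(m-\tau(c-1))\,p_j\leq\tfrac12,\qquad\mbox{where } mp_j=1-p_l .
\end{equation}
As $C_r$ is not private for $j$, we have $e\geq2$. If $c=0$, the left-hand side of (\ref{EqLight})
exceeds $1-p_l\geq\frac12$. If $c=1$, it equals $1-p_l$, which exceeds $\frac12$ because
$p_j+2p_l\leq1$. So $c\geq2$. If $e\geq3$, then $\tau\leq\frac12$ and the left-hand side exceeds
$1-p_l-\frac12(1-3p_l)>\frac12$. Therefore
$$C_r=x_j^cx_l^2x_S,\qquad 2\leq c<m,\qquad \tau\leq1 .$$
We write $r=r(j)$ and $l=l(j)$.

The map $j\mapsto r(j)$ is injective. Otherwise $r(j)=r(l)$ with $l=l(j)\in V$, $l(l)=j$, and $c=2$.
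Then (\ref{EqLight}) gives $p_j+p_l\geq\frac12$. So $C_r=x_j^2x_l^2$, which is a convex combination of
the chosen pointers for $j$ and $l$. But both of these have $\lambda_r=\tau(1-q_r)<1$, a
contradiction.

No row $r(j)$ is private. It remains to show that an index $l\notin V$ without a private row has a
heavy row which is not of the form $r(j)$. Suppose not. Then $p_l>\frac14$, so every row with
$c_{il}\geq2$ is heavy for $l$. Hence it is a row $r(j)$ with $l(j)=l$, and $c_{il}=2$. The index $l$
is bad. Take a pointer $x_l^{m'}x_u$ for $l$ and mark its data by primes, so that
$C_{r'}=x_l^{c'}x_u^{e'}x_{S'}$ with $c'\leq2$. If $c'=2$, then $r'=r(u)$, so $e'\geq2$,
$\tau'\leq1$, and $m'\geq3$. Thus $m'-\tau'(c'-1)\geq2$ for every value of $c'$. By (P3) equality
holds, and each row $i\neq r'$ with $\mu'_i>0$ is a row $r(j)$ with $l(j)=l$. Here $j\neq u$: for
$c'=2$ because $r'=r(u)$, and for $c'\leq1$ because then $m'=2$, so that $x_u^2x_l^2$ has degree
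greater than 1. By (P1) none of these rows lies in $L'$. Hence $L'=\{r'\}$, $Z'=\{z\}$ for some $z$,
and there are $n-2$ such rows.

Take two of them, $r(j_1)$ and $r(j_2)$. Column $j_1$ can have entries $\geq2$ only in the rows
$r(j_1)$ and $z$. For the chosen pointer for $j_1$, (P3) and (\ref{EqMu}) give
$$\mu_z(c_{zj_1}-1)\geq m-\tau(c-1)-1\geq1\geq\tau\geq\mu_zc_{zj_2}.$$
So $c_{zj_1}>c_{zj_2}$. By symmetry also $c_{zj_2}>c_{zj_1}$, a contradiction.
\end{proof}

We fix such an ordering. It serves for $C^t$ as well. An index $j$ is now good if and only if $C_j$
is a pointer. For a pointer $x_j^mx_l$ for a bad index $j$, (\ref{EqMu}) gives
\begin{equation}\label{EqSmall}
\mu_i\leq\tau/c_{ii}\quad\mbox{for } i\neq j,l,\qquad\mbox{hence}\quad L\subset\{j,l\}.
\end{equation}

\begin{lemma}\label{LemChoice}
A bad index $j$ has a pointer $x_j^mx_l$, not a pure power, for which one of the following holds:
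\begin{itemize}
\item[{\rm(i)}] $l\in L$;
\item[{\rm(ii)}] $L=\{j\}$, $c_{jl}\geq1$, and $\tau\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be a pointer for $j$. We may assume that $L=\{j\}$. Then $|Z|=1$ and
$C_j=x_j^cx_l^ex_S$ with $|S|\leq1$. Since $C_j$ is not a pointer, $e\geq1$. So we may assume that
$\tau>1$. Then $e=1$ by (P2), and $C_j=x_j^cx_lx_s$ with $c<m$.

Let $\beta\in B$. If $\beta_j\geq1$, then
$$\pa{\alpha}{\beta}=\tau(\beta_j-1)+\sum_{i\neq j}\mu_i\beta_i>\beta_j-1,$$
unless $\beta=y_Z^\ast y_j=C^s$. By integrality, $\pa{\alpha-C_j}{\beta}\geq0$ for all
$\beta\in B\setminus\{C^s\}$. Now $\alpha-C_j$ is the Laurent monomial $x_j^{m-c}/x_s$. By maximality,
$A$ is therefore stable under the substitution $x_s\mapsto x_j^{m-c}$. Apply it to the monomials
given by (Q) for $Q=\{j,s\}$. We get a pointer for $j$ which involves neither $x_l$ nor $x_s$. For
this pointer $L=\{j\}$ is impossible by (P1), as $S$ would be $\{l,s\}$. So it satisfies (i).
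\end{proof}

\begin{lemma}\label{LemDom}
We have $c_{ii}p_i\geq\frac12$ and $c_{ii}q_i\geq\frac12$ for all $i$. Case {\rm(ii)} does not occur.
\end{lemma}

\begin{proof}
Let $\theta$ be the minimum of $\frac12$ and of all $c_{ii}p_i$ and $c_{ii}q_i$. For each $j$,
\begin{equation}\label{EqCol}
\sum_{i\neq j}\frac{c_{ij}}{c_{ii}}\leq\frac1\theta\sum_{i\neq j}q_ic_{ij}
=\frac{1-q_jc_{jj}}{\theta}\leq\frac1\theta-1 .
\end{equation}
Let $j$ be bad, $c=c_{jj}$, and choose a pointer as in Lemma~\ref{LemChoice}.

In case (i) put $e=c_{ll}$ and $d=c_{lj}$. By (\ref{EqMu}), (\ref{EqSmall}), and (\ref{EqCol}),
$$m+\tau\leq\mu_jc+\tau d+\tau\Bigl(\frac1\theta-1-\frac de\Bigr).$$
We have $\tau\leq1/(e-1)\leq1$, $mp_j=1-p_l$, and $dp_j+ep_l\leq1$. It follows that
\begin{equation}\label{EqI}
\Bigl(1-\frac1e\Bigr)\frac1{p_j}\leq m-\frac de\leq\mu_jc+\frac1\theta-2,\qquad\mbox{with }\mu_j<1 .
\end{equation}
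In case (ii), column $l$ of (\ref{EqMu}) gives $\mu_lc_{ll}\leq1$. So $\mu_i\leq1/c_{ii}$ for all
$i\neq j$, and
\begin{equation}\label{EqII}
m-c+1\leq m-\tau(c-1)=\sum_{i\neq j}\mu_ic_{ij}\leq\sum_{i\neq j}\frac{c_{ij}}{c_{ii}}
\leq\frac1\theta-1 .
\end{equation}

Suppose that $\theta<\frac12$. By symmetry we may assume that $\theta=c_{jj}p_j$. Then $j$ is bad,
and since $c\geq2$,
$$m\geq\frac1{2p_j}=\frac c{2\theta}\geq c+\frac1\theta-2 .$$
This contradicts (\ref{EqI}). So we are in case (ii), and equality holds here and throughout
(\ref{EqII}). We get $c=2$, $\tau=1$, and $p_l=\frac12$. Hence $C_l=x_l^2$ and $C_j=x_j^2x_lx_s$. Thus
a row at which the minimum is attained has three non-zero entries, and by transposition so has such a
column. By the equalities in (\ref{EqII}) and (\ref{EqCol}) there is an $i\neq j$ with $c_{ij}>0$, and
it satisfies $\mu_ic_{ii}=1=\tau$ and $c_{ii}q_i=\theta$. We have $i\neq l$ because $C_l=x_l^2$. So
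column $i$ has two non-zero entries off the diagonal, and by (\ref{EqMu}) both lie in rows of $Z$.
This contradicts $|Z|=1$.

Hence $\theta=\frac12$. In case (ii), (\ref{EqII}) now gives $m\leq c$. This is impossible, since
$C_j$ is a proper multiple of $x_j^cx_l$.
\end{proof}

From now on $j$ is a bad index, $c=c_{jj}$, and $\alpha=x_j^mx_l$ is a pointer with $l\in L$.

\begin{lemma}\label{LemRow}
We have $c_{ll}=2$, $\tau\leq1$, $\mu_j>\frac12$, and
$$C_j=x_j^cx_O\quad\mbox{with } c\geq3,\quad j,l\notin O,\quad|O|\geq2 .$$
All entries of $C$ off the diagonal are $0$ or $1$.
\end{lemma}

\begin{proof}
Since $cp_j<1$, (\ref{EqI}) with $\theta=\frac12$ gives $\mu_j>1-1/e\geq\frac12$, where $e=c_{ll}$.
Column $l$ of (\ref{EqMu}) gives $\mu_jc_{jl}\leq1-\tau(e-1)$, so $c_{jl}\leq1$. As $C_j$ is not a
pointer, it contains a variable $x_u$ with $u\neq j,l$. For each such $u$ we have
$\mu_jc_{ju}\leq\tau\leq1/(e-1)$. This forces $e=2$, $c_{ju}=1$, and $\tau>\frac12$, and then
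$c_{jl}=0$. So $C_j=x_j^cx_O$ with $|O|\geq2$. The argument applies to every bad index, which proves
the last assertion.

Suppose that $c=2$. By (\ref{EqI}), $m<2+c_{lj}/2$, so $m=2$ and $C_l=x_jx_l^2x_S$. The sets $S$ and
$O$ are disjoint by (P1), because $j\notin Z$. Hence $C_j+C_l-\alpha=x_jx_lx_Ox_S$ is squarefree of
degree 1, so it equals $\one$. This contradicts (\ref{EqNot}).
\end{proof}

\begin{lemma}\label{LemChain}
There is an index $s\notin O\cup\{j,l\}$ such that
$$C_l=x_l^2x_s,\qquad C^s=y_s^{c_{ss}}y_l,\qquad Z=\{s\}.$$
Moreover $\lambda_j\geq\frac12$, and $-q_i\leq\lambda_i<1$ for all $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemRow} bad indices have diagonal entries $\geq3$, so $l$ is good. Suppose that
$C_l=x_l^2x_j^d$ with $d\in\{0,1\}$. Take $\beta=y_Z^\ast y_l\in B$ and put $w=C^{-1}\beta+p$. Since
$\pa{\alpha}{\beta}=0$, $\beta_l=1$, and $\beta_j=0$, we have
$$mw_j+w_l=1,\quad dw_j+2w_l=2,\quad cw_j+\sum_{u\in O}w_u=1,\quad\sum_iw_i=2 .$$
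Hence $w_j=0$, $w_l=1$, and $\sum_{u\in O}w_u=1$. In particular $(C^{-1}\beta)_j=-p_j$. So the
transposed Lemma~\ref{LemTop} applies to $\beta$, with data $\tau'\geq1$ and $\mu'=w+(\tau'-1)p$. If
$\tau'>1$, then $1<\mu'_l<\tau'$. This is impossible, since each entry of $\mu'$ is equal to $\tau'$
or smaller than 1. So $\tau'=1$, $\mu'=w$, and $|Z'|=|L'|=1$. But $w\geq0$ vanishes outside
$O\cup\{l\}$. Therefore $O$ consists of all indices except $j$ and $l$. Then
$C_j+C_l-\one=x_j^{c+d-1}x_l=\alpha$, contrary to (\ref{EqNot}).

Thus $C_l=x_l^2x_s$ with $s\neq j,l$. By (P1), $C^s=y_Z^\ast y_l$, so $s\in Z$ and $s\notin O$. If
$j\in L$, then in the same way $O\subset Z$, and $|Z|\geq3>|L|$. Hence $L=\{l\}$ and $Z=\{s\}$.

The bounds $-q_i\leq\lambda_i<1$ follow from $0\leq\mu_i\leq1$ and $0<\tau\leq1$. For $i\neq j,l$,
(\ref{EqSmall}) and Lemma~\ref{LemDom} give $\lambda_i\leq\tau(1/c_{ii}-q_i)\leq q_i$. As $c_{lj}=0$,
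$$c\lambda_j=m-\sum_{i\neq j}\lambda_ic_{ij}\geq m-\sum_{i\neq j}q_ic_{ij}\geq m-\tfrac12 .$$
Finally $2mp_j\geq1>cp_j$, so $2m-1\geq c$ and $\lambda_j\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSquare}]
We derive a contradiction from the existence of the bad index $j$. Since all $\lambda_i<1$,
integrality has the following consequence. If $\sigma>0$, $\lambda_u=-\sigma q_u$ for all $u\in Q$, and
$\beta=y_Q^\ast y_v\in B$ with $v\notin Q$, then
\begin{equation}\label{EqLevel}
\pa{\alpha}{\beta}=\lambda_v-\sigma(1-q_v)=0 .
\end{equation}

Suppose first that every $u\in O$ is good for $C^t$, that is, $C^u=y_u^{c_{uu}}y_j$. From
$\lambda C^u=\alpha_u=0$ we get $\lambda_u=-\sigma q_u$ with $\sigma=\lambda_j/(1-q_j)>\frac12$. As
$u\notin Z$, we have $\sigma<\tau$. The set $B$ contains no monomial $y_O^\ast$, and $|O|\geq2$. So by
(Q) it contains a monomial $y_O^\ast y_v$ with $v\notin O\cup\{j\}$. By (\ref{EqLevel}),
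$\mu_v=\sigma(1-q_v)+\tau q_v$ lies strictly between $\frac12$ and $\tau$. Hence $v\neq l$, and this
contradicts (\ref{EqSmall}).

So some $u\in O$ is bad for $C^t$. By the transposed Lemmas~\ref{LemRow} and~\ref{LemChain} there are
indices $v,z$, distinct from each other and from $u$, with
$$y_u^{m'}y_v\in B,\qquad c_{vu}=0,\qquad C^v=y_v^2y_z,\qquad C_z=x_z^{c_{zz}}x_v .$$
Put $\omega=\sum_{i\neq u}q_ic_{iu}=1-q_uc_{uu}\leq\frac12$ and $\sigma=-\lambda_u/q_u$. From
$\lambda C^u=0$ and Lemma~\ref{LemChain} we get
$$\sigma(1-\omega)=\sum_{i\neq u}\lambda_ic_{iu}>\lambda_j-\omega\geq\tfrac12-\omega\geq0 .$$
Hence $\sigma>\frac12-\omega\geq0$, and $\lambda_v=\sigma(1-q_v)>0$ by (\ref{EqLevel}).

We have $v\neq l$, since otherwise $\sigma=\tau$ and $u\in Z=\{s\}$. We have $v\neq j$ since
$c_{jj}\geq3$, and $v\neq s$ since $\lambda_s<0$. Comparing $C_z$ with $C_l$ we see that $z\neq l$.
None of the three rows $C_l$, $C_v$, $C_z$ contains $x_u$. Since $q_l\geq\frac14$ and $2q_v+q_z=1$,
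$$\omega\leq1-q_l-q_v-q_z\leq\tfrac14-\tfrac12q_z,\qquad\mbox{so}\quad
\sigma>\tfrac14+\tfrac12q_z\geq q_z .$$
Now $\lambda C^v=\alpha_v=0$ gives $\lambda_z=-2\lambda_v=-\sigma(1+q_z)<-q_z$. This contradicts
Lemma~\ref{LemChain}.
\end{proof}

\section{Calabi-Yau hypersurfaces}
Propositions~\ref{Prop1} and~\ref{Prop2} and Theorem~\ref{ThmSquare} together prove the following.

\begin{theorem}\label{ThmGroups}
Let $n\neq4$, and let $\Wa$, $\Wb$ be Calabi-Yau weight systems with admissible groups $G$, $H$. Then
$(\Wa,G)$ and $(\Wb,H)$ form a mirror pair if and only if there is a Berglund-H\"ubsch square $C$ of
weight $(\Wa,\Wb)$ such that $f_C$ is $G$-invariant and $H=G^T$.
\end{theorem}

For hypersurfaces in the weighted projective spaces themselves we obtain our main result.

\begin{theorem}\label{ThmMain}
Let $n\neq4$. Two Calabi-Yau weight systems $\Wa$ and $\Wb$ form a mirror pair if and only if they are
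coupled by a Berglund-H\"ubsch square. In particular, the weight systems of every mirror pair of
dimension $n-2\geq3$ are strongly coupled.
\end{theorem}

\begin{proof}
The lattice $\Lambda_{J_{\bf a}}$ has index $h$ in $\ZZ^n$, so $J_{\bf a}^T$ has order $|\det C|/h$.
This group contains $J_{\bf b}$, since $\one C^{-1}=q$. Hence $J_{\bf a}^T=J_{\bf b}$ if and only if
$|\det C|=hk$. Now apply Theorem~\ref{ThmGroups}.
\end{proof}

\begin{corollary}
Let $n\neq4$. A Calabi-Yau weight system with an admissible group $G$ belongs to a mirror pair if and
only if it admits a $G$-invariant sum of chains and loops of degree $1$ in all $n$ variables.
\end{corollary}

\begin{proof}
By Theorem~\ref{ThmGroups} we only have to check that the exponent matrix $C$ of such a sum is a
weighted magic square, that is, $q=\one C^{-1}>0$. The vector $q$ is the fixed point of the map
$q_j\mapsto(1-\sum_{i\neq j}q_ic_{ij})/c_{jj}$. This map sends $[0,\frac12]^n$ into $(0,\frac12]^n$.
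\end{proof}

\begin{remark}
For $n=4$ the square of Proposition~\ref{Prop1} is still a Berglund-H\"ubsch square if $f$ and $g$
both contain all invariant monomials of degree 1. Indeed, a bad index would make the monomial $\beta$
of Lemma~\ref{LemSmall} occur in $g$. So two of Reid's weight systems whose full Newton polytopes are
polar dual are coupled by a Berglund-H\"ubsch square.
\end{remark}

Theorem~\ref{ThmMain} reduces the search for all partners of a weight system to a list of chains and
loops. The first example does this for the quintic. It also shows that Ebeling's form of coupling is
too narrow for threefolds.

\begin{example}\label{ExQuintic}
Let $\Wa=(1,1,1,1,1;5)$. A chain in $r$ variables has determinant $5\cdot4^{r-1}$ and a loop has
determinant $4^r-(-1)^r$. If no chain has more than three variables, then $k$ divides 80 and
$|\det C|>400\geq hk$. The two remaining cases satisfy $|\det C|=hk$:
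$$\begin{array}{|c|c|c|}\hline
f_C & \Wb & \det C\\ \hline
x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^5+x_5^5 & 80,60,65,51,64;320 & 1600\\
x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_5+x_5^5 & 64,48,52,51,41;256 & 1280\\ \hline
\end{array}$$
So these two familiar weight systems are the only partners of the quintic. The second is not coupled
to $\Wa$ in the sense of \cite{Eb}. By Remark~\ref{RemEb} this would require a block $(5)$, and 5 does
not divide 256.
\end{example}

The next example shows that the restrictions on $n$ and on $\sum a_i$ are necessary.

\begin{example}
Let $\Wa=(5,4,1,10;20)$, $\Wb=(10,4,1,15;30)$, and
$$f_C=x_1^3x_2x_3+x_2^5+x_3^{20}+x_4^2,\qquad g_C=y_1^3+y_1y_2^5+y_1y_3^{20}+y_4^2 .$$
Then $\det C=600=hk$. The polynomials
$$f=x_1^2x_4+x_2^5+x_3^{20}+x_4^2,\qquad g=y_1^3+y_1y_2^5+y_3^{15}y_4+y_4^2$$
are quasismooth. Each has just one monomial which does not come from $C$. For $\alpha=x_1^2x_4$ we
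find $\alpha C^{-1}=(\frac23,-\frac2{15},-\frac1{30},\frac12)$, which vanishes on $y_3^{15}y_4$. So
all pairings are non-negative integers. Enlarging the two sets of monomials to a maximal pair with
this property, we obtain a mirror pair as in the proof of Proposition~\ref{Prop2}.

However, there is no Berglund-H\"ubsch square of weight $(\Wa,\Wb)$. It would have the column
$y_1^3$, and $\Wa$ admits no monomial $x_j^3$ or $x_j^3x_l$, $l\neq j$, of degree 1. So all three
theorems fail for $n=4$. Adding $x_5^N$ and $y_5^N$ shows that Theorem~\ref{ThmSquare} also fails for
$\sum a_i/h=1+1/N$, for every $N\geq2$.
\end{example}

Finally, duality of the polytopes cannot be replaced by symmetry of the Hodge numbers.

\begin{example}
The exponent matrix of $x_1^8+x_2^6x_3+x_3^3x_4+x_4^3x_5+x_5^4$ has determinant 1728 and couples
$(1,1,2,2,2;8)$ with $\Wb=(27,36,60,52,41;216)$. The resolved threefolds of the weight systems
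$(1,1,2,2,2;8)$ and $\Wa=(1,1,2,2,3;9)$ both have $(h^{1,1},h^{2,1})=(2,86)$. (They have 83 and 86
polynomial deformations, and the singular locus is a curve of $A_1$-singularities of genus 3 and 0
respectively.) By \cite{Ba}, the threefolds of $\Wa$ and $\Wb$ therefore have mirror symmetric Hodge
numbers.

A monomial $\beta$ of degree 1 for $\Wb$ satisfies $\beta_5\equiv\beta_1\bmod4$ and
$\beta_5\equiv\beta_4\bmod3$. From this one finds that there are only seven: the five columns of the
matrix, $y_1^4y_2^3$, and $y_1y_2y_3y_4y_5$. All of them lie in the convex hull of the columns. So
every weighted magic square of weight $(\Wa,\Wb)$ has $|\det C|\leq1728<9\cdot216$, and $\Wa$ and
$\Wb$ are not coupled.
\end{example}

\section{Saito's duality}
Let $\widetilde\zeta_{\bf a}(t)$ be the reduced monodromy zeta function of a quasismooth polynomial
with weight system $\Wa$. It depends only on $\Wa$ \cite{MO}. The formulas of \cite{Eb} concern $f_C$
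and $g_C$, which in general have non-isolated singularities. By Theorem~\ref{ThmMain}, for a mirror
pair they apply to the cones over the quasismooth hypersurfaces themselves.

Let $C$ be a Berglund-H\"ubsch square with all $c_{ii}\geq2$. As in \cite{Eb}, call a set $I$ of
indices {\em special} if $c_{ij}=0$ for $i\in I$ and $j\notin I$. Let $I'$ be its complement, and put
$$a_I=\gcd(h;\ a_i,\ i\in I),\qquad b_{I'}=\gcd(k;\ b_i,\ i\in I').$$

\begin{corollary}
Let $n\neq4$, let $\Wa$ and $\Wb$ form a mirror pair, and let $C$ be a square given by
Theorem~\ref{ThmMain}. Then
\begin{align*}
\widetilde\zeta_{\bf a}(t)&=\prod_{I\ {\rm special}}\bigl(1-t^{h/a_I}\bigr)^{(-1)^{|I|+1}b_{I'}},\\
\widetilde\zeta_{\bf b}(t)&=\prod_{I\ {\rm special}}\bigl(1-t^{k/b_{I'}}\bigr)^{(-1)^{|I'|+1}a_I}.
\end{align*}
\end{corollary}

\begin{proof}
Put $D_I=|\det(c_{ij})_{i,j\in I}|$. By \cite[Theorem~1]{Eb}, the reduced zeta function of $f_C$ is
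$$\prod_{I\ {\rm special}}\bigl(1-t^{h/a_I}\bigr)^{(-1)^{|I|+1}a_ID_I/h}.$$
(The standing assumption $\sum a_i\neq h$ of that paper is not used in the proof.) Let $I$ be special.
The lattice $\Lambda_{J_{\bf a}}\cap\QQ^I$ has index $h/a_I$ in $\ZZ^I$. Since $|\det C|=hk$, we have
$\Lambda_{J_{\bf a}}=(\ZZ^n+\ZZ q)C$. So the rows $C_i$, $i\in I$, span a sublattice of
$\Lambda_{J_{\bf a}}\cap\QQ^I$ whose index is the number of classes $r\bmod k$ with $rq_i\in\ZZ$ for
all $i\in I'$. This number is $b_{I'}$. Hence $a_ID_I/h=b_{I'}$, which gives the first formula. The
second follows by transposition, because $I$ is special for $C$ if and only if $I'$ is special for
$C^t$.
\end{proof}

Thus the orders of the isotropy groups on one side are the exponents on the other. This is the
equivariant Saito duality of W.~Ebeling and S.~M.~Gusein-Zade \cite{EG}, restricted to the groups
$J_{\bf a}$ and $J_{\bf b}$. What is new here is that it holds for every mirror pair of dimension at
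least three.

\end{document}
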